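\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of upper bounds on the length function for covering
codes with covering radius $R$ and codimension $tR+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
We write $\ell_q(r,R)$ for the least length of a linear code over $\F_q$ with
codimension $r$ and covering radius $R$. For $R\ge3$, $r=tR+1$, $t\ge1$, and an
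arbitrary prime power $q$, Davydov, Marcugini and Pambianco proved the bounds
\begin{align*}
&(a)~~\ell_q(r,R)\le c\,q^{(r-R)/R}\sqrt[R]{\ln q},
   &&c\text{ independent of }q,\\
&(b)~~\ell_q(r,R)<3.43R\,q^{(r-R)/R}\sqrt[R]{\ln q},
   &&q\text{ large enough},
\end{align*}
together with explicit non-asymptotic versions. We give a short self-contained
proof of their theorem, with all its constants.

One parity check matrix serves for all $t$. Its covering property comes down to
covering $\F_q^{\,R}$ by translates of a fixed union of hyperplanes, and random
translates do this. The side conditions of the theorem for $t\ge2$ become
unnecessary, and $(b)$ turns out to hold for every~$q$.

\section{Introduction}\label{sec:intro}

Throughout, $q$ is a prime power and $\F_q$ is the field of order $q$. A linear
code of length $n$ and codimension $r$ is the kernel of an $r\times n$ matrix
$H$ of rank $r$ over $\F_q$, its parity check matrix.

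\begin{definition}
The \emph{covering radius} of the code is the least $R$ such that combinations
of at most $R$ columns of $H$ give all of $\F_q^{\,r}$. The \emph{length
function} $\ell_q(r,R)$ is the minimum of $n$ over the codes with codimension
$r$ and covering radius $R$.
\end{definition}

\begin{remark}\label{rem:atmost}
To prove $\ell_q(r,R)\le n$ for $r\ge R$, it suffices to find a code of length
$n$, codimension $r$ and covering radius \emph{at most} $R$. Indeed, write
$H=[I_r\,|\,A]$ and replace the rows of $A$ by zero rows, one at a time. A step
changes the columns only by multiples of one column of $I_r$, so it raises the
radius by at most $1$. The final radius is $r$, so the value $R$ occurs on the
way.
\end{remark}

Read as points of the projective space $\PG(r-1,q)$, the columns of $H$ form an
$(R-1)$-saturating set, and $\ell_q(r,R)$ equals the smallest size
$s_q(r-1,R-1)$ of such a set. So every bound below is also a bound for
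saturating sets. For background see \cite{CHLS,DGMP}.

For fixed $r$ and $R$, counting the combinations of columns shows that
$\ell_q(r,R)$ has order at least $q^{(r-R)/R}$. Davydov, Marcugini and
Pambianco \cite{DMP} came within a factor of order $\sqrt[R]{\ln q}$ of this
for $r=tR+1$, $R\ge3$, and arbitrary $q$. For $t=1$ they start from an arc in
$\PG(R,q)$ and enlarge it by an iterative process, their Construction~A. Each
step selects a hyperplane skew to the current set and adds $R$ of its points,
one of them chosen by averaging. For $t\ge2$ they apply a lift-construction to
the resulting code.

In this paper we reprove their theorem by putting the starting arc
\emph{inside a hyperplane} of $\PG(R,q)$. The arc then covers this hyperplane
by itself. What remains is the affine space $\F_q^{\,R}$, and there an added
point $w$ covers the translate $w+B$ of one fixed set $B$, a union of
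hyperplanes. So we only have to cover a finite group by translates of a subset.
There is no iterative process, and the added points need not be in general
position. The same translates work for every $t$, so no lifting theorem is
quoted.

Several ingredients are borrowed. A starting arc of about
$\lambda\sqrt[R]{q\ln q}$ points, and the idea of counting hyperplanes through
its $(R-1)$-subsets by their pairwise intersections, come from \cite{DMP}. The
shape of our columns for $t\ge2$ is adapted from Davydov's $q^m$-concatenating
constructions \cite{Dav90,DGMP}. Covering by random translates is classical,
see \cite{Rogers,BJR}, as is the second moment inequality \cite{CE} in
Lemma~\ref{lem:translates}. The reduction of the theorem to a covering by
translates is, to our knowledge, new.

Section~\ref{sec:known} reviews the known bounds, and Section~\ref{sec:main}
states the results. The matrix is constructed in Section~\ref{sec:constr} and
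its length is estimated in Section~\ref{sec:est}. Section~\ref{sec:bounds}
derives the theorem of \cite{DMP}. Section~\ref{sec:allq} is a supplement that
extends $(b)$ to all~$q$.

\section{The known upper bounds for $r=tR+1$ and arbitrary $q$}
\label{sec:known}

\subsection{Bounds with the factor $\sqrt[R]{\ln q}$}

For $R=2$, $t=1$, bounds of order $\sqrt{q\ln q}$ were obtained by random
choice in \cite{Kovacs,BST,Nagy}. For $R\ge3$ the basic result is that of
\cite{DMP}, restated below as Theorem~\ref{th:DMP}.

Three later papers concern the constant $c$ in $(a)$ as $q\to\infty$. For
$R=3$, an iterative process on an elliptic quadric gives
$c=\sqrt[3]{18}+o(1)$ \cite{DMP3}. In \cite{DMPfurther}, a refinement of
Construction~A keeps any $R$ chosen points in general position, and the
asymptotic constant $\sqrt[R]{R!/R^{R-2}}$ is stated. Schillewaert and
Verstra\"ete \cite[Theorem~1.9]{SV} obtain complete arcs in $\PG(R,q)$, and
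hence the case $t=1$, with $c=\sqrt[R]{(R^2-1)(R-1)!}+o(1)$. Their proof
analyses a multi-round random process in general set systems.

These three constants are smaller than the one we reach. Our aim is a simple
proof of Theorem~\ref{th:DMP}, including its explicit ranges of $q$, and we
use none of the results just listed.

\subsection{Direct sum of Hamming codes}

Put $\theta_{k,q}=(q^{k+1}-1)/(q-1)$. Split $\F_q^{\,tR+1}$ into one block of
dimension $t+1$ and $R-1$ blocks of dimension $t$, and take one column from
each $1$-dimensional subspace of each block. One column per block suffices to
express a vector, so
\begin{equation}\label{eq:DS}
\ell_q(tR+1,R)\le\theta_{t,q}+(R-1)\theta_{t-1,q}=q^t+R\theta_{t-1,q}.
\end{equation}
We need this only for small $q$.

\section{The main results}\label{sec:main}

\begin{notation}\label{not}
Let $R\ge3$ and $t\ge1$ be integers, $r=tR+1$, and $\lambda>0$. We put
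\[
\sigma=\sigma(q)=\sqrt[R]{q\ln q},\qquad\text{so that}\qquad
q^{(r-R)/R}\sqrt[R]{\ln q}=\sigma q^{t-1}.
\]
The following quantities are those of \cite{DMP}, with the subscripts
$\lambda,R$ omitted:
\begin{gather*}
\beta(q)=\lambda-\frac{R-1}{\sigma},\qquad
\Upsilon(q)=\frac{\lambda^{R-1}}{(R-1)!}\sqrt[R]{\frac{\ln^{R-1}q}{q}}
           =\frac{\lambda^{R-1}\ln q}{(R-1)!\,\sigma},\\
\Omega(q)=\lambda+\frac{R\cdot R!}{\beta(q)^{R-1}}\cdot
          \frac{2}{2-1/q-\Upsilon(q)},\qquad
C=\lambda+\frac{R\cdot R!}{\beta(Q)^{R-1}}\cdot\frac{2Q}{Q-1},\\
D=\lambda+\frac{R\cdot R!}{\lambda^{R-1}},\qquad
D^{\min}=\frac{R}{R-1}\sqrt[R]{R(R-1)\cdot R!}.
\end{gather*}
Here $Q$ is the least integer with $Q\ge e^{R-1}$ and $\Upsilon(Q)\le1$. It
exists because $\Upsilon(q)$ decreases to $0$ on $q\ge e^{R-1}$. We also
abbreviate
\[
F(c)=(c\sigma+2R)q^{t-1}+R\theta_{t-1,q},\qquad
\psi(q)=\frac{2+q/(q-1)}{\sigma(q)}.
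\]
\end{notation}

Our basic inequality has no restriction on $q$.

\begin{theorem}\label{th:main}
For every prime power $q$ and all $R\ge3$, $t\ge1$, $\lambda>0$,
\begin{equation}\label{eq:main}
\ell_q(tR+1,R)<
\left[\Bigl(\lambda+\frac{R!}{\lambda^{R-1}}\Bigr)\sigma+R\ln q+R+1\right]
q^{t-1}+R\theta_{t-1,q}.
\end{equation}
\end{theorem}

It implies the main theorem of \cite{DMP}, which reads as follows.

\begin{theorem}[{\cite[Theorem 3.3]{DMP}}]\label{th:DMP}
Fix $R\ge3$ and $\lambda>0$; in \emph{(i)} and \emph{(ii)} let $\beta(Q)>0$.
The following holds for all $r=tR+1$, $t\ge1$.
\begin{description}
\item[(i)] For $q>Q$, the function $\Omega(q)$ is decreasing, $\Omega(q)<C$,
and
\[
\ell_q(r,R)<F(\Omega(q))<\bigl(\Omega(q)+R\psi(q)\bigr)\sigma q^{t-1}.
\]
\item[(ii)] Let $Q_0>Q$. Then $D<\Omega(Q_0)<C$. If $(c,q_0)$ is $(C,Q)$ or
$(\Omega(Q_0),Q_0)$, then for $q>q_0$,
\[
\ell_q(r,R)<F(c)<\bigl(c+R\psi(q_0)\bigr)\sigma q^{t-1}.
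\]
\item[(iii)] For $q$ large enough and $c\in\{D^{\min},D\}$,
\[
\ell_q(r,R)<F(c)<\bigl(c+R\psi(q)\bigr)\sigma q^{t-1},\qquad
\ell_q(r,R)<3.43R\,\sigma q^{t-1}.
\]
\end{description}
\end{theorem}

\begin{remark}
For $t\ge2$, \cite{DMP} imposes extra conditions of the form
$c\sigma+2R\le q+1$, which we have dropped. Positivity of $\beta$ is tacit in
\cite{DMP}, where the starting arc has $\lfloor\lambda\sigma\rfloor>R$ points.
It cannot be omitted: for $R=4$, $t=1$, $q=23$ and $\lambda$ near $0$, the
bound in (i) would be negative.
\end{remark}

\section{Construction of covering codes with codimension $tR+1$}
\label{sec:constr}

\subsection{The set $B$}

Let $L$ be an integer with $R\le L\le q$, and let $a_1,\dots,a_L\in\F_q$ be
distinct. In $\F_q^{\,R}$ consider the column vectors
\[
u_0=(0,\dots,0,1)^{\mathrm{tr}},\qquad
u_i=(1,a_i,\dots,a_i^{R-1})^{\mathrm{tr}},\quad 1\le i\le L.
\]
Any $R$ of them form a basis, by the Vandermonde determinant. For
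$I\subseteq\{1,\dots,L\}$ let $V_I$ be the span of the $u_i$, $i\in I$. The
spaces $V_I$ with $\#I=R-1$ are therefore $\binom{L}{R-1}$ distinct
hyperplanes, and none contains $u_0$. Let $B$ be their union, and let
$W\subseteq\F_q^{\,R}$ be any set with
\begin{equation}\label{eq:cover}
W+B=\F_q^{\,R}.
\end{equation}

\subsection{The parity check matrix}

For $t=1$ and $W=\{w_1,\dots,w_N\}$ the matrix is
\[
H=\begin{bmatrix}u_1&\cdots&u_L&w_1&\cdots&w_N\\
                 0&\cdots&0&1&\cdots&1\end{bmatrix}.
\]
For general $t$, write the vectors of $\F_q^{\,tR+1}$ as pairs $(Z;z)$, where
$Z$ is an $R\times t$ matrix and $z\in\F_q$. Let $\Xi$ consist of one nonzero
row vector from each $1$-dimensional subspace of $\F_q^{\,t}$. The columns of
$H$ are
\begin{align}
&(u_i\xi\,;\,0),&&1\le i\le L,~~\xi\in\Xi,\label{eq:col1}\\
&([\,w,\ \eta_2u_0,\ \dots,\ \eta_tu_0\,]\,;\,1),
 &&w\in W,~~\eta_2,\dots,\eta_t\in\F_q.\label{eq:col2}
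\end{align}
Their number is $L\theta_{t-1,q}+\#W\cdot q^{t-1}$.

\begin{proposition}\label{prop:radius}
Every vector of $\F_q^{\,tR+1}$ is a linear combination of at most $R$ columns
of $H$.
\end{proposition}

\begin{proof}
If all columns of an $R\times t$ matrix $Y$ lie in $V_I$, then
$Y=\sum_{i\in I}u_i\xi_i$ for some row vectors $\xi_i$. Each $\xi_i$ is a
multiple of an element of $\Xi$, so $(Y;0)$ is a combination of at most $\#I$
columns \eqref{eq:col1}. With $I=\{1,\dots,R\}$ this settles all vectors
$(Z;0)$.

Any other vector is a multiple of some $(Z;1)$, say $Z=[z_1,\dots,z_t]$. By
\eqref{eq:cover}, there are $w\in W$ and $I$ with $\#I=R-1$ and
$z_1-w\in V_I$. Since $u_0$ lies outside the hyperplane $V_I$, for
$2\le k\le t$ there is $\eta_k$ with $z_k-\eta_ku_0\in V_I$. Subtract the
corresponding column \eqref{eq:col2} from $(Z;1)$. What is left is a vector
$(Y;0)$ with all columns of $Y$ in $V_I$, and this needs at most $R-1$ more
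columns.
\end{proof}

\section{Estimate of the number of translates}\label{sec:est}

\begin{lemma}\label{lem:translates}
Let $B$ be a union of $m\ge1$ distinct $(R-1)$-dimensional linear subspaces of
$\F_q^{\,R}$, and let $N$ be an integer with $(1+m/q)^N\ge q^R$. Then
\eqref{eq:cover} holds for some $W$ with $\#W\le N$.
\end{lemma}

\begin{proof}
Let $X$ be the number of these hyperplanes that contain a uniformly random
vector $x$. Two of them meet in codimension $2$, so $\E X=m/q$ and
$\E X^2=m/q+m(m-1)/q^2$. By the Cauchy--Schwarz inequality,
\[
\Pr(x\in B)\ge\frac{(\E X)^2}{\E X^2}=\frac{m}{m+q-1}>\frac{m}{m+q}.
\]
Choose $w_1,\dots,w_N\in\F_q^{\,R}$ independently and uniformly. A given vector
lies in no $w_j+B$ with probability $\Pr(x\notin B)^N<(1+m/q)^{-N}\le q^{-R}$.
There are $q^R$ vectors, so some choice covers them all.
\end{proof}

Proposition~\ref{prop:radius}, Lemma~\ref{lem:translates} and
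Remark~\ref{rem:atmost} give the following.

\begin{corollary}\label{cor:length}
Let $L,N$ be integers with $R\le L\le q$ and $(1+m/q)^N\ge q^R$, where
$m=\binom{L}{R-1}$. Then
\[
\ell_q(tR+1,R)\le L\theta_{t-1,q}+Nq^{t-1}\qquad\text{for all }t\ge1.
\]
\end{corollary}

\section{Upper bounds on the length function $\ell_q(tR+1,R)$}
\label{sec:bounds}

It remains to choose $L$ and $N$ and to compare constants.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $L=\lceil\lambda\sigma\rceil+R-1$, so that $R\le L<\lambda\sigma+R$. If
$L>q$, then \eqref{eq:DS} already gives \eqref{eq:main}. Let $L\le q$. We have
$m=\binom{L}{R-1}>(\lambda\sigma)^{R-1}/(R-1)!$. Since
$\ln(1+m/q)\ge m/(m+q)$, Corollary~\ref{cor:length} applies with
\[
N=\Bigl\lceil\Bigl(1+\frac qm\Bigr)R\ln q\Bigr\rceil
<R\ln q+\frac{R!}{\lambda^{R-1}}\,\sigma+1,
\]
where we used $q\ln q=\sigma^R$. Finally, $L\le q$ gives
$L\theta_{t-1,q}<Lq^{t-1}+\theta_{t-1,q}$. Hence
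$\ell_q(tR+1,R)<(L+N)q^{t-1}+\theta_{t-1,q}$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:DMP}]
For $q\ge Q$ we have $\Upsilon(q)\le1$, that is,
$R\ln q\le R!\,\sigma/\lambda^{R-1}$. The square bracket in \eqref{eq:main} is
then at most $(\lambda+2R!/\lambda^{R-1})\sigma+R+1<D\sigma+2R$. So
\begin{equation}\label{eq:D}
\ell_q(r,R)<F(D)\qquad\text{for all }\lambda>0,~q\ge Q,~t\ge1.
\end{equation}
Also, $\theta_{t-1,q}<q^t/(q-1)$ gives $F(c)<(c+R\psi(q))\sigma q^{t-1}$ for
every $c$, and $\psi$ is decreasing.

\textbf{(i), (ii).} On $q\ge Q$, the function $\beta$ is increasing with values
in $(0,\lambda)$, and $\Upsilon$ is decreasing with values in $(0,1]$. Hence
$\Omega$ is decreasing there, and
\[
D<\Omega(q)<\Omega(Q)\le C\qquad\text{for }q>Q.
\]
Thus $\Omega(q)$, $\Omega(Q_0)$ and $C$ all exceed $D$, and the bounds follow
from \eqref{eq:D}.

\textbf{(iii).} The bound with $c=D$ is \eqref{eq:D}. The bound with
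$c=D^{\min}$ is \eqref{eq:D} for $\lambda=\sqrt[R]{R(R-1)\cdot R!}$. For the
last bound take $\lambda=R$ in \eqref{eq:main}. As $R!\le R^{R-1}$ and
$\theta_{t-1,q}<2q^{t-1}$, we get
\begin{equation}\label{eq:ab}
\ell_q(r,R)<\Bigl(R+1+\frac{R\ln q+3R+1}{\sigma}\Bigr)\sigma q^{t-1}.
\end{equation}
The fraction tends to $0$ as $q\to\infty$, and $R+1<3.43R$.
\end{proof}

The fraction in \eqref{eq:ab} is also bounded on $q\ge2$. This proves $(a)$ for
all $q$, with $c$ depending only on $R$.

\begin{remark}
With $\lambda=\sqrt[R]{(R-1)R!}$, the coefficient of $\sigma$ in
\eqref{eq:main} equals $D^{\min}/\sqrt[R]{R}$. So the shorter proof also lowers
the asymptotic constant of \cite{DMP}.
\end{remark}

\section{The bound $(b)$ for all $q$}\label{sec:allq}

This section is not needed for Theorem~\ref{th:DMP}. It shows that another
choice of $L$ and $N$ removes the words ``$q$ large enough'' from $(b)$.

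\begin{proposition}
For every prime power $q$, $R\ge3$, and $r=tR+1$, $t\ge1$,
\[
\ell_q(r,R)<(3R\sigma+1)q^{t-1}<\tfrac{10}{3}R\,q^{(r-R)/R}\sqrt[R]{\ln q}.
\]
\end{proposition}

\begin{proof}
We have $\sigma>1$, which gives the second inequality. Take
$L=\lceil2(R-1)\sigma\rceil$ and $N=\lceil R\sigma\rceil$. Then
$R+2\le L<2R\sigma-1$.

Let $q\le L$. The function $x+R/(x-1)$ is convex on $[2,L]$ and less than $L+1$
at both ends. So the bound \eqref{eq:DS} is less than
\[
\Bigl(q+\frac{R}{q-1}+R\Bigr)q^{t-1}<(L+1+R)q^{t-1}<3R\sigma q^{t-1}.
\]

Let $q>L$, and put $y=\sigma^{R-1}/q=(\ln q)/\sigma$. Then
\[
y^R=\frac{\ln^{R-1}q}{q}\le\Bigl(\frac{R-1}{e}\Bigr)^{R-1}
<\bigl((R-1)\ln2\bigr)^R,
\]
so $e^y<2^{R-1}$. Since $m=\binom{L}{R-1}\ge(L/(R-1))^{R-1}\ge(2\sigma)^{R-1}$,
we obtain
\[
1+m/q\ge1+2^{R-1}y>1+ye^y\ge e^y,\qquad (1+m/q)^N\ge e^{yR\sigma}=q^R.
\]
As $L\le q-1$, Corollary~\ref{cor:length} now gives
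\[
\ell_q(r,R)<(L+1+N)q^{t-1}<(3R\sigma+1)q^{t-1}.\qedhere
\]
\end{proof}

\end{document}
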